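\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[2]{\langle#1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The helical maximal function and fractal measures]{Off-diagonal estimates for the helical maximal function relative to fractal measures}
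\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-degenerate curve in $\R^n$, $n\ge3$, and every $\alpha$, we determine up to the boundary the exponents for which the local helical maximal operator maps $L^p$ into $L^q(\nu)$ for all $\alpha$-dimensional measures $\nu$. The same question is answered for the underlying averages and measures on space-time. The proof combines the positivity of the operator with weighted decoupling and a multilinear inequality for planks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $n\ge3$ and $I:=[-1,1]$. Fix a smooth curve $\gamma\colon I\to\R^n$ with
\begin{equation}\label{eq:nondeg}
\inf_s|\det(\gamma^{(1)}(s),\dots,\gamma^{(n)}(s))|>0
\end{equation}
and a smooth function $\chi\ge0$, not identically zero, supported in the interior of $I$. The objects of study are
\[
Af(x,t):=\int f(x-t\gamma(s))\chi(s)\ud s,\qquad M_\gamma f(x):=\sup_{1\le t\le2}|Af(x,t)|.
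\]
For $n=3$, Beltran, Duncan and Hickman~\cite{BDH} proved that $M_\gamma$ maps $L^p$ to $L^q$ when $(1/p,1/q)$ lies inside the triangle with vertices $(0,0)$, $(1/3,1/3)$, $(1/4,1/6)$. Such a bound says nothing about $M_\gamma f$ on sets of Lebesgue measure zero. Here we prove the sharp form of their theorem for measures of arbitrary dimension.

Write $\fC^k(\alpha)$ for the class of Borel measures on $\R^k$ which give mass at most $r^\alpha$ to every ball of radius $r\le1$. Put $N:=n(n+1)/2$. For $n-1<\alpha\le n+1$, let $\cT_\alpha$ be the polygon of all $(1/p,1/q)\in[0,1]^2$ such that
\begin{equation}\label{eq:T}
\frac1q\le\frac1p,\quad \frac{n-1}{p}\le\frac{\alpha}{q},\quad
\frac Np\le1+\frac{n\alpha-N+(n-\alpha)_+}{q},\quad \frac np\le1+\frac{\alpha-2}{q}.
\end{equation}
Let $\cL_\alpha$ be its diagonal edge, with the non-zero endpoint removed. If $\alpha\le n$, then the last condition is redundant, $\cT_\alpha$ is a triangle, and $\cL_\alpha$ corresponds to $p>n^2-(n-1)\alpha$. For $n=3$ and $2<\alpha\le3$ the vertices are
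\[
(0,0),\qquad\Big(\frac1{9-2\alpha},\frac1{9-2\alpha}\Big),\qquad\Big(\frac{\alpha}{2\alpha+6},\frac1{\alpha+3}\Big).
\]

\begin{theorem}\label{thm:max}
Let $n-1<\alpha\le n$. If $(1/p,1/q)\in\mathrm{int}(\cT_\alpha)\cup\cL_\alpha$, then
\[
\|M_\gamma f\|_{L^q(\nu)}\le C\|f\|_{L^p(\R^n)}
\]
for all $\nu\in\fC^n(\alpha)$ and all Schwartz functions $f$. If $(1/p,1/q)\notin\cT_\alpha$, then the inequality fails for some $\nu\in\fC^n(\alpha)$.
\end{theorem}

The main theorem of~\cite{BDH} is the case of Lebesgue measure, with $n=\alpha=3$. The threshold $n-1$ is natural: for $\alpha<n-1$ only the $L^\infty$ bound survives (see \S\ref{sec:nec}). For any Borel function $t(x)$, the image of $\nu\in\fC^n(\alpha)$ under $x\mapsto(x,t(x))$ lies in $\fC^{n+1}(\alpha)$. The estimate in Theorem~\ref{thm:max} is therefore contained in the following result.

\begin{theorem}\label{thm:avg}
Let $n-1<\alpha\le n+1$. If $(1/p,1/q)\in\mathrm{int}(\cT_\alpha)\cup\cL_\alpha$, then
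\[
\|Af\|_{L^q(\mu)}\le C\|f\|_{L^p(\R^n)}
\]
for all $\mu\in\fC^{n+1}(\alpha)$ supported in $\R^n\times[1,2]$ and all Schwartz functions $f$. If $(1/p,1/q)\notin\cT_\alpha$, then the inequality fails for some such $\mu$.
\end{theorem}

We do not decide what happens on the rest of the boundary of $\cT_\alpha$. One consequence of Theorem~\ref{thm:max} is a bound for the set on which the maximal function blows up.

\begin{corollary}
If $n<p<\infty$ and $f\in L^p(\R^n)$ is a non-negative Borel function, then $\{x:M_\gamma f(x)=\infty\}$ has Hausdorff dimension at most $\max\{n-1,\frac{n^2-p}{n-1}\}$.
\end{corollary}

Indeed, after enlarging $f$ we may assume it is lower semicontinuous. Theorem~\ref{thm:max} then applies to $f$ by monotone convergence, and Frostman's lemma gives the claim.

For Lebesgue measure, the sharp diagonal range $p>n$ is due to~\cite{BGHS,KLO22} when $n=3$, following~\cite{PS}. It is due to Gan--Maldague--Oh~\cite{GMO} when $n=4$, and to Gan--Oh--Shin~\cite{GOS} in general; see also~\cite{KLO23,OW}. Fractal measures were brought into the problem by Ko--Lee--Oh~\cite{KLO22}, and~\cite{GOS} also works with $n$-dimensional sets in space-time. Accordingly, no novelty is claimed for the diagonal bounds with $\alpha=n$, or with $n=3$ and $\alpha$ near $3$. Estimates for circles relative to fractal measures appear in~\cite{HKL}, and estimates for space curves with large $p$ in~\cite{HKLO}. For polynomial curves and $\alpha=n+1$, see~\cite{Hickman}.

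For comparison, put $\beta=n+1-\alpha$. When $\alpha<n$, the sharp local smoothing theorem of~\cite{GMO} gives the diagonal bound for $p>\max\{n\beta,2n\beta-4\}$. This is never the full range: as $\alpha\downarrow n-1$ the threshold tends to $4n-4$, whereas the sharp threshold tends to $2n-1$.

\subsection{Methodology}
We split the operator according to the sizes of the derivatives of the phase $\inn{\gamma(s)}{\xi}$. This is a variant of the plank decomposition of~\cite{GMO}. Each piece $F$ has a positive majorant $W$, which is an average of operators of the original type along perturbations of $\gamma$. The region where $|F|$ is much smaller than $W$ can therefore be absorbed, in the spirit of the high-low method~\cite{GSW}. Elsewhere, a decoupling inequality weighted by a negative power of $W$ is efficient. This inequality is a form of the refined decoupling of~\cite{GIOW}, which was adapted to the present planks in~\cite{GOS}.

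For $\alpha\ge n$ this suffices. For $\alpha<n$ one must also use the fact that $\mu$ cannot have maximal density throughout a plank. Following the broad-narrow method~\cite{BG}, with measures rescaled as in~\cite{KLO22}, we reduce to separated arcs. We then prune the wave packets by amplitude, as in~\cite{GMW}. Small packets are handled by decoupling at the critical exponent, and large packets by a multilinear inequality for planks. The latter is proved by the ball inflation of~\cite{BDG}, with a measure carried along; it is related to the subcritical multislicing bounds of~\cite{BH}.

\subsection{Notational conventions}
We write $z=(x,t)$, $\zeta=(\xi,\tau)$ and
\[
d:=n+1,\quad N_j:=\tfrac{j(j+1)}2,\quad\beta:=d-\alpha,\quad a:=(n-\alpha)_+,\quad w:=\tfrac qp-1.
\]
For $q<\infty$ the conditions \eqref{eq:T} read
\begin{equation}\label{eq:T2}
w\ge0,\qquad\beta\le2-(n-1)w,\qquad q\ge n\beta-a+Nw,\qquad q\ge1+\beta+nw.
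\end{equation}
Constants in $\lesssim$ may depend on the exponents, on a small parameter $\eps$ and on the family of curves under consideration. They never depend on the measure or on the scales.

\subsection{Organisation of the paper}
\begin{itemize}
\item \S\ref{sec:plank} states the plank inequality, which is proved in Appendix~\ref{app}.
\item \S\ref{sec:red} reduces Theorem~\ref{thm:avg} to an estimate for a single microlocal piece.
\item \S\S\ref{sec:basic}--\ref{sec:dec} describe the geometry of the pieces and decouple them.
\item \S\ref{sec:gain} obtains the additional gain needed for $\alpha<n$.
\item \S\ref{sec:concl} assembles the estimates, and \S\ref{sec:nec} contains the examples.
\end{itemize}

\section{A multilinear inequality for planks}\label{sec:plank}

Let $\Gamma_\circ(s):=(1,s,\dots,s^n/n!)$. Given a smooth map $\Gamma\colon I\to\R^d$ and a dyadic number $0<\sigma\le1$, a \emph{$\sigma$-plank with parameter $s$} is a translate of
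\[
\Big\{\sum_{j=0}^ny_j\Gamma^{(j)}(s):|y_j|\le\sigma^j\Big\}.
\]
On the scale $\sigma^n$ of the shortest side, a measure in $\fC^d(\alpha)$ can have density $\sigma^{-\beta n}$. Transversal planks only see the square root of this quantity.

\begin{theorem}\label{thm:plank}
Let $m:=d^3$ and $\eps,c_0>0$. Suppose $\|\Gamma-\Gamma_\circ\|_{C^n(I)}$ is sufficiently small in terms of $\eps$ and $c_0$, and let $J_1,\dots,J_m\subseteq I$ be $c_0$-separated intervals. Let $P_i=\sum_{T\in\T_i}c_T\one_T$, where $c_T\ge0$ and $\T_i$ is a countable family of $\sigma$-planks with parameters in $J_i$. Then for all $\mu\in\fC^d(\alpha)$,
\[
\int\prod_{i=1}^mP_i^{1/m}\ud\mu\lesssim_{\eps,c_0}\sigma^{-\beta n/2-\eps}\sum_{i=1}^m\|P_i\|_{L^1(\R^d)}.
\]
\end{theorem}

\section{Initial reductions}\label{sec:red}

Until the end of \S\ref{sec:concl}, the measure $\mu\in\fC^d(\alpha)$ is supported in $\R^n\times[1,2]$. Moreover, $X\subset\R^n$ and $Y\subset\R^n\times[1,2]$ are bounded Borel sets with $|X|,\mu(Y)>0$.

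\subsection{Regularised averages}
Call a family $\fG$ of curves $\gamma\colon[-2,2]\to\R^n$ \emph{admissible} if it is bounded in every $C^k$ and satisfies \eqref{eq:nondeg} uniformly. Fix a Schwartz function $\omega\ge0$ with integral $1$ and Fourier support in the unit ball, and put $\omega_\delta:=\delta^{-n}\omega(\cdot/\delta)$.

\begin{proposition}\label{prop:reg}
Let $(1/p,1/q)\in\cT_\alpha$ with $1<p\le q<\infty$. For every admissible $\fG$ and every $\kappa>0$,
\begin{equation}\label{eq:reg}
\int_Y\int_I\one_X*\omega_\delta(x-t\gamma(s))\ud s\ud\mu(x,t)\lesssim\delta^{-\kappa}|X|^{1/p}\mu(Y)^{1/q'}
\end{equation}
holds for all $\gamma\in\fG$ and $0<\delta\le1$.
\end{proposition}

\begin{proof}[Proof (of the estimate in Theorem~\ref{thm:avg})]
Let $\Delta_k$, $k\ge0$, be inhomogeneous Littlewood--Paley projections. The kernel of $\Delta_k$ is dominated by an average of translates of $C\omega_{2^{-k}}$. Cover $\mathrm{supp}\,\chi$ by short intervals and reparametrise. Proposition~\ref{prop:reg} then shows that $A\Delta_k$ is of restricted weak type $(p,q)$, with constant $O(2^{\kappa k})$, for all the exponents appearing there.

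The local smoothing theorem of~\cite{KLO23} (see also~\cite[Theorem 1.1]{GMO}) gives
\[
\|A\Delta_kf\|_{L^{p_0}(\R^n\times[1/2,4])}\lesssim2^{-2k/p_0+\kappa k}\|f\|_{p_0},\qquad4n-2<p_0<\infty.
\]
The function $A\Delta_kf$ has space-time frequencies of size $O(2^k)$. Hence $|A\Delta_kf|^{p_0}$ is dominated by its convolution with a rapidly decaying bump at scale $2^{-k}$. The convolution of this bump with $\mu$ is $O(2^{\beta k})$, and is negligible for $t\notin[1/2,4]$. Thus
\[
\|A\Delta_kf\|_{L^{p_0}(\mu)}\lesssim2^{(\beta-2)k/p_0+\kappa k}\|f\|_{p_0},
\]
and here $\beta<2$.

Every non-zero point of $\mathrm{int}(\cT_\alpha)\cup\cL_\alpha$ lies strictly between some $(1/p_0,1/p_0)$ and a point covered by Proposition~\ref{prop:reg}. At such a point the restricted weak type constants decay geometrically in $k$, and can be summed. The Marcinkiewicz theorem upgrades the result to strong type. The case $p=q=\infty$ is trivial.
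\end{proof}

If $\alpha<n$, then $\cT_\alpha$ is the convex hull of the origin and the edge
\begin{equation}\label{eq:edge}
q=n+(n-1)a+Nw,\qquad0\le w\le\frac{1-a}{n-1}.
\end{equation}
As \eqref{eq:reg} is trivial at the origin, we assume \eqref{eq:edge} whenever $\alpha<n$.

Fix $0<\eps<1$ and let $K\sim\delta^{-\eps}$ be a power of $2$. We may take $\delta$ small in terms of $\eps$ and $\fG$. We write $U\lessapprox V$ if $U\lesssim K^CV$, \emph{where the exponent $C$ is independent of $\eps$ and $\fG$}. From now on $f:=\one_X*\omega_\delta$, so that $0\le f\le1$ and $\int f=|X|$. We also take $\chi$ to be supported in $I^*:=[-3/2,3/2]$, with $\one_I\le\chi\le1$.

\subsection{Microlocal decomposition}
For $v\in\R^n$ and $0\le j\le n$, define
\[
h_v(r):=\max\{1,|v_1|r,\dots,|v_n|r^n\},\qquad B_j(v):=\inf_{0<r\le1}r^{-j}h_v(r).
\]
If $|v'_j-v_j|\le B_j(v)/2$ for all $j$, then $|h_{v'}-h_v|\le h_v/2$, and so $B_j(v')\sim B_j(v)$. The boxes
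\[
Q(v):=\{v':|v_j'-v_j|\le K^{-n}B_j(v)\text{ for }1\le j\le n\}
\]
therefore vary slowly. By~\cite[\S1.4]{Hormander} there is a partition of unity $\{\psi\}$ on $\R^n$ consisting of bump functions uniformly adapted to a boundedly overlapping family of such boxes. At most $O(K^{n^2})$ of the boxes have prescribed dyadic sizes of $B_1,\dots,B_n$, since $|v_j|\le B_j(v)$.

For each $\psi$, let $k_s$ be the inverse Fourier transform in $\xi$ of
\[
\fa(s,\xi):=\psi\big(\inn{\gamma^{(1)}(s)}{\xi},\dots,\inn{\gamma^{(n)}(s)}{\xi}\big),
\]
and put $A^\psi f(x,t):=\int f*k_s(x-t\gamma(s))\chi(s)\ud s$. Then $Af=\sum_\psi A^\psi f$. Because of the Fourier support of $f$, only $O(K^{n^2}|\log\delta|^n)$ terms are non-zero.

Fix one of these terms, with box $Q(v)$, and abbreviate $B_j:=B_j(v)$. The sequence $(B_j)$ is non-decreasing and log-concave, and $B_0=1$. Hence the numbers $r_j:=B_{j-1}/B_j$ satisfy $r_1\le\dots\le r_n\le r_{n+1}:=1$. With $\rho_j:=r_{j+1}/r_j$, we have
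\begin{equation}\label{eq:scales}
R:=B_n=\prod_{j=1}^n\rho_j^j,\qquad\bB:=\prod_{j=1}^nB_j=\prod_{j=1}^n\rho_j^{jn-N_{j-1}},\qquad r_2=\prod_{j=2}^n\rho_j^{-1}.
\end{equation}
Also $B_1\ge R^{1/n}$, and $|\xi|\lesssim R\lesssim\delta^{-1}$ on the support of $\fa$. For $r\le1$ we have $h_v(r)=\max_jB_jr^j$, and if $r_j<r<r_{j+1}$ then only the index $j$ attains this maximum. Consequently,
\begin{equation}\label{eq:dominant}
|v_j|=B_j\qquad\text{whenever }\rho_j>1.
\end{equation}

Set $L:=4n^2$ and define $\varpi$ and $\varpi_s$ by
\[
\varpi_s\Big(\sum_{j=1}^ny_j\gamma^{(j)}(s)\Big):=\varpi(y):=K^{-n^2}\bB\Big(1+K^{-n}\sum_{j=1}^nB_j|y_j|\Big)^{-L}.
\]
Then $|k_s|\lesssim\varpi_s$ and $\int\varpi_s\sim1$. Fix a Schwartz function $\varphi$ with $\varphi\ge1$ on $[1,2]$ and Fourier support in $I$. For an interval $J\subseteq I^*$, put
\[
F_J(x,t):=\varphi(t)\int_Jf*k_s(x-t\gamma(s))\chi(s)\ud s,\qquad W_J(x,t):=\int_Jf*\varpi_s(x-t\gamma(s))\ud s.
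\]
The corresponding objects for the adjoint operator are
\begin{align*}
F_J^*(y)&:=\int_J\int_Yk_s(x-t\gamma(s)-y)\ud\mu(x,t)\,\chi(s)\ud s,\\
W_J^*(y)&:=\int_J\int_Y\varpi_s(x-t\gamma(s)-y)\ud\mu(x,t)\ud s.
\end{align*}
We drop the subscript when $J=I^*$. Note that $|F_J|\lesssim W_J$ and $|F_J^*|\lesssim W_J^*$.

\subsection{Microlocalised estimates}

\begin{proposition}\label{prop:piece}
Let $\eta:=K^{-n^2-1}$. If $\rho_1\le K^{n+1}$, then
\[
\Big|\int_YA^\psi f\ud\mu\Big|\le\eta\int_YW\ud\mu+\mathcal E,\qquad\text{where}\quad\mathcal E\lessapprox|X|^{1/p}\mu(Y)^{1/q'}.
\]
\end{proposition}

\begin{proof}[Proof (of Proposition~\ref{prop:reg})]
Write $\mathcal N:=|X|^{1/p}\mu(Y)^{1/q'}$. Since $p\le q$, convolution in $x$ with $(1+|x|)^{-n-1}$ maps $L^p$ to $L^q(\mu)$. Hence any convolution kernel of size $\lessapprox(1+|x|)^{-n-1}$ contributes $\lessapprox\mathcal N$. We call such kernels harmless.

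Let $\kappa_0$ be the infimum of those $\kappa>0$ for which \eqref{eq:reg} holds for \emph{every} admissible family. The preceding remark gives $\kappa_0\le n$, and we must show that $\kappa_0=0$.

If $R\le K^{2n^2}$, then the kernel of $A^\psi$ is harmless. Suppose next that $\rho_1>K^{n+1}$, and let $g(s):=\inn{\gamma(s)}{\xi}$. On the support of $\fa$ we have $|g'|\sim B_1$ by \eqref{eq:dominant}, and $|g^{(j+l)}|\lesssim B_jr_2^{-l}$ for $1\le j\le n$ and $l\ge0$. Thus $|\partial_s^l\fa|\lesssim(K^n/r_2)^l$. Each integration by parts in the multiplier $\int e^{-itg(s)}\fa(s,\xi)\chi(s)\ud s$ therefore gains a factor
\[
K^n/(B_1r_2)=K^n/\rho_1\le K^{-1}.
\]
So the kernel is $O(\delta^l)$ for every $l$. It is also $O(\delta^{-C}(1+|x|)^{-L})$, and hence harmless.

For the remaining pieces we use Proposition~\ref{prop:piece}. Put $\gamma_y:=\gamma+\sum_jy_j\gamma^{(j)}$. For $1\le t\le2$, the substitution $y\mapsto ty$ gives
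\[
W(x,t)\lesssim\int_{\R^n}\varpi(y)\int_{I^*}f(x-t\gamma_y(s))\ud s\ud y.
\]
If $c=c(\fG)$ is small, then the curves $s\mapsto\gamma_y(s_0+s/4)$ with $\gamma\in\fG$, $|y|\le c$ and $s_0\in I^*$ form an admissible family. For $|y|>c$ we have $\varpi(y)\lesssim(1+|y|)^{-L}$, because $K^{-n}B_j\ge R^{1/(2n)}$ and $\bB\le R^n$. This range of $y$ gives a kernel of size $O((1+|x|)^{-L})$. Altogether,
\[
\int_YW\ud\mu\lesssim\delta^{-\kappa_0-\eps/4}\mathcal N.
\]
There are $O(K^{n^2+1/4})$ pieces. Summing over them bounds the left-hand side of \eqref{eq:reg} by a constant times $(\delta^{-\kappa_0+\eps/2}+\delta^{-C\eps})\mathcal N$. As $\fG$ was arbitrary, $\kappa_0\le\max\{\kappa_0-\eps/2,C\eps\}$. Thus $\kappa_0\le C\eps$, and we let $\eps\to0$.
\end{proof}

It remains to prove Proposition~\ref{prop:piece}. We assume $\rho_1\le K^{n+1}$ from now on.

\section{Basic properties of the pieces}\label{sec:basic}

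\subsection{Slowly varying weights}
For a symmetric convex body $\Omega$ in frequency space, let $\|z\|_\Omega:=\sup_{\zeta\in\Omega}|\inn z\zeta|$. Call $V>0$ \emph{$\Omega$-slow} if
\[
V(z+z')\lesssim(1+\|z'\|_\Omega)^LV(z)\qquad\text{for all }z,z'.
\]
By John's theorem, a linear image of a fixed Schwartz function gives $\phi_\Omega\ge0$ with integral $1$, Fourier support in $\Omega$, and rapid decay in $\|\cdot\|_\Omega$. If $V$ is $\Omega$-slow and $e\in\R$, then
\begin{equation}\label{eq:slow}
V^e*\phi_\Omega\sim_eV^e.
\end{equation}
The same holds with $\phi_\Omega$ replaced by a fixed positive power of it, normalised to have integral $1$.

For $u\ge1$ we set
\[
\Phi_u(G,V):=\int|G|^{2u}V^{1-u},
\]
where the integral is with respect to Lebesgue measure. Let $T$ be a parallelepiped centred at the origin, with polar body $T^\circ$, and let $\T$ be a tiling by translates of $T$. If $\widehat G$ is supported in $CT^\circ$ and $V$ is $CT^\circ$-slow, then
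\begin{equation}\label{eq:const}
\sum_{T'\in\T}|T'|\sup_{T'}|G|^{2u}V^{1-u}\lesssim\Phi_u(G,V).
\end{equation}
Indeed, we may assume $T$ is the unit cube. Then $|G|^{2u}$ is dominated by its convolution with a rapidly decaying function, and the decay absorbs the variation of $V$.

\subsection{Fourier supports}
Put $\Gamma(s):=(\gamma(s),1)$ and
\[
\Omega_s:=\{\zeta:|\inn{\Gamma^{(j)}(s)}{\zeta}|\le B_j\text{ for }0\le j\le n\}.
\]
Let $\Omega_J$ be the closed convex hull of the $\Omega_s$ with $s\in J$. Let $S_J$ be the closure of the set of $\zeta$ such that $\fa(s,\xi)\ne0$ and $|\inn{\Gamma(s)}\zeta|\le1$ for some $s\in J$. Then $\widehat{F_J}$ is supported in $S_J\subseteq2\Omega_J$, and $W_J$ is $K^{-n}\Omega_J$-slow. The same statements hold for $F_J^*$ and $W_J^*$, with $S_J$ and $\Omega_J$ replaced by the projections of $-S_J$ and $\Omega_J$ to the $\xi$-variables.

Let $\fJ(r)$ denote the dyadic subintervals of $I^*$ of length $r$, and $s_J$ the right endpoint of $J$. Let $\varrho_j$ be the dyadic number in $(r_j/4,r_j/2]$. A length $r$ is \emph{regular of order $j$}, where $2\le j\le n$, if
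\[
Kr_j\le r\le K^{-n}r_{j+1}.
\]
We shall pass from one length to a smaller one, not less than $\varrho_2$, in steps of ratio $K$ followed by one step of ratio at most $K$. There are $O(1/\eps)$ steps. At most $\log_K\rho_j$ of them are full steps starting from a regular length of order $j$. The number of remaining, \emph{irregular}, steps is bounded in terms of $n$.

For $1\le D\le n$, let $\gamma_\circ(y):=(y,\dots,y^D/D!)$ and
\[
\cU_i^D:=\Big\{\gamma_\circ(i/K)+\sum_{l=1}^Dc_l\gamma_\circ^{(l)}(i/K):|c_l|\le CK^{-l}\Big\},\qquad1\le i\le K.
\]
The constant $C$ may be enlarged when needed. In particular, these boxes absorb errors of size $O(K^{-n})$.

\begin{lemma}\label{lem:geom}
Let $J\in\fJ(r)$, where $r$ is regular of order $j$, and define
\[
\Lambda\zeta:=\Big(\frac{\inn{\Gamma^{(j-k)}(s_J)}{\zeta}}{v_jr^k}\Big)_{k=1}^j.
\]
Then $\Lambda\Omega_J\subseteq B(0,C)$. If $J_1,\dots,J_K\in\fJ(r/K)$ are the subintervals of $J$, from right to left, then $\Lambda S_{J_i}\subseteq\cU_i^j$.
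\end{lemma}

\begin{proof}
Let $s\in J$, $\zeta\in2\Omega_s$ and $g:=\inn{\Gamma(\cdot)}\zeta$. Then $|g^{(j-l)}(s)|\le2B_jr_j^l$ for $0\le l\le j$, and $|g^{(j+l)}(s)|\le2B_jr_{j+1}^{-l}$ for $0\le l\le n-j$. Moreover, $|g^{(n+1)}|\lesssim B_n$ everywhere. It follows that $|g^{(j+1)}|\lesssim B_j/r_{j+1}$ throughout $J$.

Put $y:=(s_J-s)/r$. By \eqref{eq:dominant} and Taylor expansion about $s$,
\[
\Lambda\zeta=\sum_{l=0}^jc_l\gamma_\circ^{(l)}(y)+O(r/r_{j+1}),\qquad c_l:=\frac{g^{(j-l)}(s)}{v_jr^l}.
\]
Here $r/r_{j+1}\le K^{-n}$ and $|c_l|\le2K^{-l}$. If also $\fa(s,\xi)\ne0$, then $c_0=1+O(K^{-n})$. Both claims follow.
\end{proof}

The first $j-1$ components of $\Lambda$ depend only on $\xi$, and they map the projection of $S_{J_i}$ into $\cU_i^{j-1}$. In particular, $\xi$ determines $i$ up to $O(1)$ choices. Applying this at each regular step, we find that
\begin{equation}\label{eq:overlap}
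\#\{\vartheta\in\fJ(\varrho_2):\fa(s,\xi)\neq0\text{ for some }s\in\vartheta\}\lessapprox1\qquad\text{for every }\xi.
\end{equation}

\subsection{Elementary estimates}

\begin{lemma}\label{lem:elem}
We have $|F|\lessapprox r_2\bB|X|$ on $\R^n\times[1,2]$, and $|F^*|\lessapprox r_2\bB\mu(Y)$. For $u\ge1$,
\[
\sum_{\vartheta\in\fJ(\varrho_2)}\Phi_u(F_\vartheta,W_\vartheta)\lessapprox r_2^{u+1}|X|,\qquad
\sum_{\vartheta\in\fJ(\varrho_2)}\Phi_u(F^*_\vartheta,W^*_\vartheta)\lessapprox r_2^{u+1}R^{\beta u}\mu(Y).
\]
\end{lemma}

\begin{proof}
We have $\varpi_s(y)\lesssim\bB(1+K^{-n}|y|/r_1)^{-L}$ and $|\gamma'|\sim1$. Hence $\int_{I^*}\varpi_s(y-t\gamma(s))\ud s\lessapprox r_1\bB$ for $1\le t\le2$, which gives the pointwise bounds.

Since $|F_\vartheta|\lesssim W_\vartheta\lesssim r_2$, we have $\Phi_u(F_\vartheta,W_\vartheta)\lesssim r_2^{u-1}\|F_\vartheta\|_2^2$. Write $F_\vartheta[g]$ for $F_\vartheta$ with $f$ replaced by $g$. For fixed $t$ this is a multiplier operator whose symbol is $O(r_2|\varphi(t)|)$. Plancherel's theorem, \eqref{eq:overlap} and $\|f\|_2^2\le|X|$ now bound the first sum.

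The values of $\varpi_s$ on a cube of side $1/R$ are comparable, and $\mu(Q)\lesssim R^\beta|Q|$ for space-time cubes $Q$ of that side. Thus $|F_\vartheta^*|\lesssim W_\vartheta^*\lesssim r_2R^\beta$. For any $g_\vartheta\in L^2$, using \eqref{eq:const} with $u=1$ and then \eqref{eq:overlap},
\begin{align*}
\Big|\sum_\vartheta\int F^*_\vartheta g_\vartheta\Big|^2&\le\mu(Y)\int\Big|\sum_\vartheta F_\vartheta[g_\vartheta]\Big|^2\ud\mu\\
&\lesssim\mu(Y)R^\beta\Big\|\sum_\vartheta F_\vartheta[g_\vartheta]\Big\|_2^2\lessapprox\mu(Y)R^\beta r_2^2\sum_\vartheta\|g_\vartheta\|_2^2.
\end{align*}
By duality, $\sum_\vartheta\|F_\vartheta^*\|_2^2\lessapprox r_2^2R^\beta\mu(Y)$. The second sum is now estimated like the first.
\end{proof}

\section{Weighted decoupling}\label{sec:dec}

Let $\Lambda$ be a linear map from a Euclidean space onto $\R^D$, and suppose $\widehat{G_i}$ is supported in $\Lambda^{-1}\cU_i^D$. The Bourgain--Demeter--Guth theorem~\cite{BDG} implies that, for $u\ge1$,
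\begin{equation}\label{eq:BDG}
\Big\|\sum_{i=1}^KG_i\Big\|_{2u}^{2u}\lesssim K^{(u-N_D)_++\eps}\Big(\sum_{i=1}^K\|G_i\|_{2u}^2\Big)^u.
\end{equation}
For $u=N_D$ and $\Lambda$ the identity, this formulation is~\cite[Theorem 1.2 and Lemma 3.6]{GLYZ}. The general case follows by interpolation with $L^2$ and $L^\infty$, and Fubini's theorem.

\begin{lemma}\label{lem:wdec}
Suppose in addition that $V_1,\dots,V_K$ are $\Omega$-slow, where $\Lambda\Omega\subseteq B(0,CK^{-n})$. Then
\[
\Phi_u\Big(\sum_iG_i,\sum_iV_i\Big)\lesssim K^{(u-N_D)_++\eps}\sum_i\Phi_u(G_i,V_i).
\]
\end{lemma}

\begin{proof}
Let $G:=\sum G_i$, $V:=\sum V_i$ and $\phi^z:=\phi_\Omega(\cdot-z)$. The functions $G_i\phi^z$ still satisfy the support hypothesis of \eqref{eq:BDG}. Together with H\"older's inequality, this gives
\[
V(z)^{1-u}\|G\phi^z\|_{2u}^{2u}\lesssim K^{(u-N_D)_++\eps}\sum_iV_i(z)^{1-u}\|G_i\phi^z\|_{2u}^{2u}.
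\]
Integrate in $z$ and apply \eqref{eq:slow}, for the normalised power $\phi_\Omega^{2u}$, to both sides.
\end{proof}

\begin{proposition}\label{prop:dec}
Let $u\ge1$, let $J$ be $I^*$ or a dyadic subinterval, and let $\varrho$ be dyadic with $\varrho_2\le\varrho\le\min\{|J|,1/2\}$. For $\theta\in\fJ(\varrho)$ with $\theta\subseteq J$, let $\widehat{G_\theta}$ be supported in $S_\theta+K^{-n}\Omega_\theta$. Then
\begin{equation}\label{eq:dec}
\Phi_u\Big(\sum_\theta G_\theta,W_J\Big)\lessapprox\prod_{\substack{2\le j\le n\\r_{j+1}\ge K\varrho}}\rho_j^{(u-N_j)_+}\sum_\theta\Phi_u(G_\theta,W_\theta).
\end{equation}
Furthermore,
\begin{equation}\label{eq:decdual}
\Phi_u(F^*,W^*)\lessapprox\prod_{j=2}^n\rho_j^{(u-N_{j-1})_+}\sum_{\vartheta\in\fJ(\varrho_2)}\Phi_u(F^*_\vartheta,W^*_\vartheta).
\end{equation}
\end{proposition}

\begin{proof}
If $J=I^*$, first split it into six dyadic intervals. Then descend in steps as in \S\ref{sec:basic}. An irregular step costs at most $K^{2u}$, by the triangle inequality.

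At a regular step of order $j$, starting from an interval $J'$, apply Lemma~\ref{lem:wdec} with $D=j$ and $\Omega=K^{-n}\Omega_{J'}$. Lemma~\ref{lem:geom} verifies the hypotheses. Such steps occur only if $r_{j+1}\ge K\varrho$, and there are at most $\log_K\rho_j$ of them. The $O(1/\eps)$ factors $C_\eps K^\eps$ have product $\lessapprox1$. This proves \eqref{eq:dec}. For \eqref{eq:decdual}, use the first $j-1$ components of $-\Lambda$, so that $D=j-1$.
\end{proof}

\section{The gain for \texorpdfstring{$\alpha<n$}{alpha<n}}\label{sec:gain}

For $\lambda>0$, define
\[
E_\lambda:=\{z\in\R^n\times[1,2]:\lambda<|F(z)|\le2\lambda,\ \eta W(z)\le|F(z)|\}.
\]
On this set $W_J\lessapprox\lambda$ for every $J$. Passing directly from $\mu$ to Lebesgue measure would cost a factor $R^\beta$. The next result improves this by $r_n^a$.

\begin{proposition}\label{prop:gain}
Let $n-1<\alpha<n$, and suppose $u\ge1$ satisfies
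\begin{equation}\label{eq:ucond}
(N-u)\beta\ge ad.
\end{equation}
Then, writing $\Phi_\theta:=\Phi_u(F_\theta,W_\theta)$,
\[
\lambda^{u+1}\mu(E_\lambda)\lessapprox R^\beta r_n^a\sum_{\theta\in\fJ(\varrho_n)}\Phi_\theta.
\]
\end{proposition}

The proof occupies this section. Throughout, $\varrho:=\varrho_n$ and $\theta\in\fJ(\varrho)$.

\subsection{The mass of a plank}
Let $T$ be a translate of $\{\sum_jy_j\Gamma^{(j)}(s):|y_j|\le\ell r^j\}$, where $\ell\lesssim1$ and $r\le1$. It can be covered by $O(|T|(\ell r^{n-1})^{-n}(\ell r^n)^{-1})$ balls of radius $\ell r^{n-1}$. Since $\beta=1+a$, this gives
\begin{equation}\label{eq:mass}
\mu(T)\lesssim(\ell r^n)^{-\beta}r^a|T|.
\end{equation}
For $J\in\fJ(r)$ with $r\ge\varrho$, put
\[
T_J:=\Big\{\sum_{j=0}^ny_j\Gamma^{(j)}(s_J):|y_j|\le R^{-1}r^{j-n}\Big\}.
\]
This is of the above form, because $R\ge r_n^{-n}$. As $B_j\le Rr_n^{n-j}$, Taylor's theorem shows that $\Omega_J\subseteq CT_J^\circ$. By \eqref{eq:const} and \eqref{eq:mass},
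\begin{equation}\label{eq:toLeb}
\int|G|^{2\tilde u}W_J^{1-\tilde u}\ud\mu\lesssim R^\beta r^a\,\Phi_{\tilde u}(G,W_J)
\end{equation}
for any fixed $\tilde u\ge1$ and any $G$ with Fourier support in $3\Omega_J$.

\subsection{Reduction to separated arcs}
Let $m=d^3$, and fix a power of two $K_0\ge(4m)^{1/\eps}$ depending only on $n$ and $\eps$. Split a dyadic interval $J$ into $K_0$ equal parts $J'$. At a given point, the parts with $|F_{J'}|<|F_J|/(2K_0)$ contribute at most $|F_J|/2$. Therefore either $m$ pairwise non-adjacent parts satisfy $|F_{J'}|\ge|F_J|/(2K_0)$, or one part satisfies $|F_{J'}|\ge|F_J|/(4m)$.

Start at the largest length of the form $\varrho K_0^i$, $i\ge0$, not exceeding $\max\{\varrho,1/K\}$. At each point of $E_\lambda$, some interval of that length has $|F_J|\gtrapprox\lambda$. Follow the second alternative until the first occurs or the length $\varrho$ is reached. The total loss is $O(R^\eps)\lessapprox1$. Thus there is $\lambda'\gtrapprox\lambda$ such that every $z\in E_\lambda$ satisfies one of the following.
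\begin{enumerate}[i)]
\item $|F_\theta(z)|\ge\lambda'$ for some $\theta$.
\item There are $J\in\fJ(r)$, with $K_0\varrho\le r\le1/K$, and pairwise non-adjacent $J_1,\dots,J_m\in\fJ(r/K_0)$ in $J$, such that $|F_{J_i}(z)|\ge\lambda'$ for all $i$.
\end{enumerate}
The points of type i) obey the required bound, by Chebyshev's inequality and \eqref{eq:toLeb} with $J=\theta$.

In case ii) there are $O(\log(2R))$ values of $r$, and $O(1)$ tuples for each $J$. Fix $J$ and a tuple, and let $E\subseteq E_\lambda$ be the corresponding set. Put $\sigma:=\varrho/r$. By \eqref{eq:ucond}, it suffices to show that
\begin{equation}\label{eq:broad}
\lambda^{u+1}\mu(E)\lessapprox R^\beta r^a\sigma^{(N-u)\beta/d}\sum_{\theta\subseteq J}\Phi_\theta.
\end{equation}

\subsection{Small wave packets}
Set
\[
\lambda_*:=\lambda\sigma^{\beta/d},\qquad b_\theta:=\one_{\{W_\theta\le\lambda_*\}}*\phi_{K^{-n}\Omega_\theta}.
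\]
Then $0\le b_\theta\le1$. Since $u\le N$, it follows from \eqref{eq:slow} that
\begin{equation}\label{eq:prune}
b_\theta\lesssim(\lambda_*/W_\theta)^{N-u},\qquad1-b_\theta\lesssim(W_\theta/\lambda_*)^{1/2}.
\end{equation}
Let $G_i:=\sum_{\theta\subseteq J_i}b_\theta F_\theta$ and $E_i:=\{z\in E:|G_i(z)|\ge\lambda'/2\}$.

The function $b_\theta F_\theta$ has Fourier support in $S_\theta+K^{-n}\Omega_\theta$. We apply \eqref{eq:toLeb} and \eqref{eq:dec} with the exponent $N$. Only $j=n$ can occur in the product in \eqref{eq:dec}, so the product equals $1$. Hence
\[
\lambda^{N+1}\mu(E_i)\lessapprox\int|G_i|^{2N}W_{J_i}^{1-N}\ud\mu\lessapprox R^\beta r^a\sum_{\theta\subseteq J_i}\Phi_N(b_\theta F_\theta,W_\theta).
\]
By $|F_\theta|\lesssim W_\theta$ and \eqref{eq:prune},
\[
\Phi_N(b_\theta F_\theta,W_\theta)\lesssim\int b_\theta W_\theta^{N-u}|F_\theta|^{2u}W_\theta^{1-u}\lesssim\lambda_*^{N-u}\Phi_\theta.
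\]
This proves \eqref{eq:broad} with $E$ replaced by $E_i$.

\subsection{Large wave packets}
Let $E':=E\setminus\bigcup_iE_i$ and $H_i:=\sum_{\theta\subseteq J_i}|F_\theta|^{2u}W_\theta^{1-u}$. On $E'$, \eqref{eq:prune} and H\"older's inequality give
\[
\frac{\lambda'}2\le\sum_{\theta\subseteq J_i}(1-b_\theta)|F_\theta|\lesssim\lambda_*^{-1/2}\sum_{\theta\subseteq J_i}W_\theta^{1/2}|F_\theta|\le\lambda_*^{-1/2}W_{J_i}^{1-\frac1{2u}}H_i^{\frac1{2u}}.
\]
Thus $H_i\gtrapprox\lambda\lambda_*^u$ on $E'$ for every $i$. By \eqref{eq:const}, we have $H_i\le P_i$ for some $P_i=\sum c_T\one_T$ formed from translates of the $T_\theta$, $\theta\subseteq J_i$, with $\|P_i\|_1\lesssim\sum_{\theta\subseteq J_i}\Phi_\theta$.

We now rescale. Let $\ell:=R^{-1}\varrho^{-n}\lesssim1$, and let $\cR$ be the linear map sending the standard basis vector $e_j$ to $\ell r^j\Gamma^{(j)}(s_J)$ for $0\le j\le n$. The curve
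\[
\tilde\Gamma(s):=\ell\,\cR^{-1}\Gamma(s_J+rs)
\]
is within $O(r)=O(1/K)$ of $\Gamma_\circ$ in $C^n(I)$. The sets $\cR^{-1}T$ are $\sigma$-planks for $\tilde\Gamma$, and the $m$ families have $K_0^{-1}$-separated parameters.

Let $\tilde\mu(U):=\mu(\cR U)/|\det\cR|$. Since $\ell r^n=R^{-1}\sigma^{-n}$, \eqref{eq:mass} shows that
\[
\tilde\mu(Q)\lesssim R^\beta r^a\sigma^{\beta n}h^\alpha\qquad\text{for cubes $Q$ of side }h\le1.
\]
As $K$ is large in terms of $\eps$ and $K_0$, Theorem~\ref{thm:plank} applies. Undoing the scaling, we obtain
\[
\lambda\lambda_*^u\mu(E')\lessapprox\int\prod_iP_i^{1/m}\ud\mu\lessapprox R^\beta r^a\sigma^{\beta n/2}\sum_{\theta\subseteq J}\Phi_\theta.
\]
Since $n/2=N/d$, this is \eqref{eq:broad} for $E'$. Proposition~\ref{prop:gain} is proved.\qed

\section{Concluding the argument}\label{sec:concl}

\begin{proof}[Proof (of Proposition~\ref{prop:piece})]
Put $u:=q/p'=q-1-w$ and
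\[
q_j:=j\beta+w(jn-N_{j-1})-a\one_{\{j=n\}},\qquad2\le j\le n.
\]
As $\beta\ge a$ and $w\ge0$, this sequence is non-decreasing. By \eqref{eq:T2},
\begin{equation}\label{eq:qj}
q_j\le q_n=n\beta-a+Nw\le q.
\end{equation}

If $\alpha<n$, then \eqref{eq:edge} gives
\[
n-1\le u\le(1-a)\tfrac{3n}2+a(2n-2).
\]
We check that \eqref{eq:ucond} holds in this case. For $n=3$ we have $N-u\ge(3+a)/2$, and so
\[
(N-u)\beta-ad\ge\tfrac12(3+a)(1+a)-4a=\tfrac12(1-a)(3-a)\ge0.
\]
For $n\ge4$ we have $u\le2n-2$. Thus $N-u\ge d/2$, and \eqref{eq:ucond} follows from $\beta\ge2a$.

\medskip\noindent\underline{Case: $u\ge1$.}
We claim that
\[
\lambda^{u+1}\mu(E_\lambda)\lessapprox R^\beta r_n^a\prod_{j=2}^n\rho_j^{(u-N_j)_+}\,r_2^{u+1}|X|.
\]
If $\alpha<n$, apply Proposition~\ref{prop:gain}, then \eqref{eq:dec} from each $\theta$ down to length $\varrho_2$, and then Lemma~\ref{lem:elem}. If $\alpha\ge n$, so that $a=0$, then \eqref{eq:const} with cubes of side $1/R$ gives $\lambda^{u+1}\mu(E_\lambda)\lessapprox R^\beta\Phi_u(F,W)$. We conclude in the same way.

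By Lemma~\ref{lem:elem}, $E_\lambda$ is empty unless $\lambda\lessapprox r_2\bB|X|$. Multiply the claim by the $w$th power of this inequality. Using \eqref{eq:scales}, $r_n=\rho_n^{-1}$ and $\rho_1\lessapprox1$, we obtain
\[
\lambda^q\mu(E_\lambda)\lessapprox|X|^{q/p}\prod_{j=2}^n\rho_j^{q_j-q+(u-N_j)_+}.
\]
All the exponents are non-positive. If $u\le N_j$, this is \eqref{eq:qj}. Otherwise $\beta\le2-(n-1)w$ gives
\[
q_j-q+u-N_j=q_j-1-w-N_j\le(1+w)(j-1-N_{j-1})\le0.
\]
Hence $F\one_{\{|F|\ge\eta W\}}$ has $L^{q,\infty}(\mu)$ norm $\lessapprox|X|^{1/p}$. Since $|A^\psi f|\le|F|$ on $Y$, the proposition follows.

\medskip\noindent\underline{Case: $u<1$.}
Here $\alpha\ge n$, so $a=0$. Put $u^*:=1/u>1$ and $w^*:=wu^*$. Then
\[
p'=qu^*=u^*+1+w^*,\qquad p'/q'=1+w^*.
\]
Let $E_\lambda^*:=\{y:\lambda<|F^*(y)|\le2\lambda,\ \eta W^*(y)\le|F^*(y)|\}$. By \eqref{eq:decdual} and Lemma~\ref{lem:elem},
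\[
\lambda^{u^*+1}|E^*_\lambda|\lessapprox\Phi_{u^*}(F^*,W^*)\lessapprox\prod_{j=2}^n\rho_j^{(u^*-N_{j-1})_+}\,r_2^{u^*+1}R^{\beta u^*}\mu(Y).
\]
Also, $E_\lambda^*$ is empty unless $\lambda\lessapprox r_2\bB\mu(Y)$. Therefore
\[
\lambda^{p'}|E_\lambda^*|\lessapprox\mu(Y)^{p'/q'}\prod_{j=2}^n\rho_j^{u^*(q_j-q+(1-uN_{j-1})_+)}.
\]
Again the exponents are non-positive. If $uN_{j-1}\ge1$, use \eqref{eq:qj}. Otherwise
\[
q_j-q+1-uN_{j-1}=j(\beta+nw)-(q-1)(1+N_{j-1})\le0,
\]
by the last condition in \eqref{eq:T2} and $1+N_{j-1}\ge j$.

So $F^*\one_{\{|F^*|\ge\eta W^*\}}$ has $L^{p',\infty}$ norm $\lessapprox\mu(Y)^{1/q'}$. It remains to note that
\[
\int_YA^\psi f\ud\mu=\int fF^*,\qquad\int fW^*=\int_YW\ud\mu,\qquad\|f\|_{L^{p,1}}\lesssim|X|^{1/p}.\qedhere
\]
\end{proof}

\section{Necessary conditions}\label{sec:nec}

We show that \eqref{eq:T} is necessary for a bound which is uniform over the class of measures. This suffices: if the best constant for $\mu_k$ exceeds $4^k$, then no bound holds for $\sum_{k\ge1}2^{-k}\mu_k$. For $\alpha\le n$ we need only treat $M_\gamma$, since a uniform bound for $A$ implies one for $M_\gamma$. Below, $c>0$ is a small constant and $r\to0$.

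A multiple of Lebesgue measure lies in each class, so translation invariance forces $p\le q$.

\subsection{The Knapp example}
There is a point $s_0$ with $\chi(s_0)>0$ at which $\gamma,\gamma^{(1)},\dots,\gamma^{(n-1)}$ are linearly independent. Otherwise $\gamma=\sum_{j=1}^{n-1}c_j\gamma^{(j)}$ on an interval, with smooth coefficients. Differentiating gives $c_{n-1}=0$, then $c_{j-1}=-c_j'$ for $j\ge2$, and finally $c_1'=1$. These are incompatible.

Let $f$ be the indicator of $\{\sum_{j=1}^ny_j\gamma^{(j)}(s_0):|y_j|\le Cr^j\}$, so that $\|f\|_p\sim r^{N/p}$. Then $Af\gtrsim r$ on
\[
T:=\Big\{t\Gamma(s_0)+\sum_{j=1}^ny_j\Gamma^{(j)}(s_0):1\le t\le2,\ |y_j|\le r^j\Big\}.
\]
If $\alpha\ge n$, take $\ud\mu=cr^{n(\alpha-n-1)}\one_T\ud z$. If $\alpha\le n$, let $U$ be the projection to $\R^n$ of the slice $y_n=0$ of $T$. It has dimensions $1\times r\times\dots\times r^{n-1}$, and $M_\gamma f\gtrsim r$ on $U$. Take $\ud\nu=cr^{(n-1)(\alpha-n)}\one_U\ud x$.

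In both cases the ball condition follows by considering separately radii below and above the shortest side. The total mass is comparable to $r^{n\alpha-N+a}$. This gives the third inequality in \eqref{eq:T}.

\subsection{Dimensional constraints}
Let $f$ be the indicator of the $Cr$-neighbourhood of $-\frac32\gamma(I)$. Then $\|f\|_p\lesssim r^{(n-1)/p}$, and $Af\gtrsim1$ on the ball of radius $r$ about $(0,3/2)$. Spread mass $cr^\alpha$ uniformly over this ball, or over its projection to $\R^n$. We obtain $(n-1)/p\le\alpha/q$. The example is valid for every $\alpha>0$. Together with $p\le q$, it forces $p=q=\infty$ when $\alpha<n-1$.

Finally, let $\alpha\ge n$ and $f:=\one_{B(0,Cr)}$. Then $Af\gtrsim r$ on the $r$-neighbourhood of the surface
\[
\{t\Gamma(s):5/4\le t\le7/4,\ |s-s_0|\le c\}.
\]
Lebesgue measure on this neighbourhood, multiplied by $cr^{\alpha-n-1}$, lies in $\fC^{n+1}(\alpha)$ and has mass comparable to $r^{\alpha-2}$. This gives the last inequality in \eqref{eq:T}.

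\appendix

\section{Proof of the plank inequality}\label{app}

We use two known results. Let $L_i$ be orthogonal projections on $\R^d$, and let $0<p_i\le1$. By~\cite{BCCT}, the associated Brascamp--Lieb constant is finite provided that
\begin{equation}\label{eq:BL}
\dim V\le\sum_ip_i\dim L_iV
\end{equation}
for all subspaces $V$, with equality for $V=\R^d$. In that case~\cite[Theorem 1.2]{BBFL} gives, for any unit cube $Q$,
\begin{equation}\label{eq:KBL}
\int_Q\prod_i\Big(\sum_{S\in\mathbb S_i}b_S\one_S\Big)^{p_i}\lesssim_\eps\sigma^{d-\eps}\prod_i\Big(\sum_{S\in\mathbb S_i}b_S\Big)^{p_i}.
\end{equation}
Here $\mathbb S_i$ consists of $O(\sigma)$-neighbourhoods of affine subspaces whose directions are sufficiently close to $\ker L_i$. The coefficients $b_S\ge0$ are introduced by repetition and homogeneity.

\begin{proof}[Proof (of Theorem~\ref{thm:plank})]
For $1\le k\le n$, let $V_k(s)$ be the span of $\Gamma(s),\dots,\Gamma^{(k-1)}(s)$, and put $e_k:=d/(d-k)$. We first claim that \eqref{eq:KBL} holds with $p_i=e_k/m$ when the planes of the $i$th family are parallel to spaces $V_k(s)$ with $s\in J_i$.

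To see this, first take $\Gamma=\Gamma_\circ$, distinct points $s_1,\dots,s_m$, and $\ker L_i=V_k(s_i)$. Equality in \eqref{eq:BL} for $V=\R^d$ is clear. Suppose $0<\dim V<d$. The polynomials $\inn{\Gamma_\circ(\cdot)}{\zeta}$ with $\zeta\in V^\perp$ have a non-zero Wronskian of degree less than $d^2$. If the Wronskian does not vanish at $s_i$, then those polynomials which vanish there to order $k$ form a space of dimension $(d-\dim V-k)_+$. Equivalently, $\dim L_iV=\min\{\dim V,d-k\}$. Hence
\[
\sum_i\frac{e_k}m\dim L_iV\ge\Big(1-\frac{d^2}m\Big)\frac d{d-1}\dim V=\dim V,
\]
which is \eqref{eq:BL}. The $c_0$-separated tuples form a compact set, so the constant and the permitted perturbation in \eqref{eq:KBL} can be chosen uniformly over them. Splitting each $J_i$ into $O(1)$ short intervals proves the claim for all $\Gamma$ close to $\Gamma_\circ$.

We now inflate the planks. For $0\le k\le n$, let $T^{(k)}$ be the box with the same centre and frame as $T$, defined by
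\[
|y_j|\le C_1^{n-k+1}\sigma^{\min\{j,k\}}.
\]
Choose $C_1$ so large that any cube of side $\sigma^n$ meeting $T$ lies in $T^{(n)}$, and any cube of side $\sigma^{k-1}$ meeting $T^{(k)}$ lies in $T^{(k-1)}$. Put
\[
\cP_k:=\prod_{i=1}^m\Big(\sum_{T\in\T_i}c_T\frac{|T|}{|T^{(k)}|}\one_{T^{(k)}}\Big)^{1/m}.
\]
For $k\ge1$, the box $T^{(k)}$ lies within $O(\sigma^k)$ of a translate of $V_k(s)$, and $|T^{(k)}|\sim\sigma^{d-k}|T^{(k-1)}|$. The claim, rescaled to a dyadic cube $Q$ of side $\sigma^{k-1}$, therefore gives
\begin{equation}\label{eq:inflate}
\Big(\frac1{|Q|}\int_Q\cP_k^{e_k}\Big)^{1/e_k}\lesssim\sigma^{-\eps}\inf_Q\cP_{k-1}.
\end{equation}

Let $\mu_k$ be the function equal to $\mu(Q)/|Q|$ on each dyadic cube $Q$ of side $\sigma^k$. Then $\mu_k\lesssim\sigma^{-k\beta}$. Define $\mathcal I_k:=\int\cP_k\,\mu_k^{(k+1)/d}$. The left-hand side in Theorem~\ref{thm:plank} is $O(\mathcal I_n)$, while
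\[
\mathcal I_0\lesssim\int\cP_0\le\sum_i\|P_i\|_1.
\]
The exponent dual to $e_k$ is $d/k$, and the average of $\mu_k$ over a dyadic cube of side $\sigma^{k-1}$ is $\mu_{k-1}$. H\"older's inequality on these cubes and \eqref{eq:inflate} give
\[
\mathcal I_k\lesssim\sigma^{-k\beta/d}\int\cP_k\,\mu_k^{k/d}\lesssim\sigma^{-k\beta/d-\eps}\,\mathcal I_{k-1}.
\]
Since $\sum_{k=1}^nk/d=n/2$, the theorem follows on replacing $\eps$ by $\eps/n$.
\end{proof}

\end{document}
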